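\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Classification of Solvable Ring-Shaped Potentials and\\
Deformations that Keep the Hartmann Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the ring-shaped Coulomb potentials, separable in parabolic or
spherical coordinates, whose bound states have the closed form produced by the
Nikiforov--Uvarov method. There is exactly one family in parabolic coordinates
and there are exactly three in spherical coordinates. It is enough to assume
closed form of the nodeless state for infinitely many magnetic quantum numbers.
Outside these families we construct an infinite-dimensional family of
deformations of the Hartmann potential. Every Hartmann energy remains an exact
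eigenvalue, and one formula gives an eigenfunction for each.
\end{abstract}

\section{Introduction}

Few noncentral potentials admit an exact solution of the Schr\"odinger equation.
One of the best known is the ring-shaped potential that Hartmann proposed for
molecules such as benzene [1]. With lengths in Bohr radii and energies in
rydbergs, the potential and its levels are
\begin{equation}\label{hart}
V_H=-\frac{2Z}{r}+\frac{b}{r^2\sin^2\theta},\qquad
E_{Nm}=-\frac{Z^2}{(N+M+1)^2},\qquad M=\sqrt{m^2+b},
\end{equation}
where $Z>0$, $N=0,1,\dots$, and $m$ is the magnetic quantum number. Akta\c{s}
and Sever [2] treated this potential, with $Z=\delta\sigma^2$ and
$b=q\delta^2\sigma^2$, in parabolic and spherical coordinates by the
Nikiforov--Uvarov (NU) method [3].

Larger solvable families were found by Makarov et al.\ [4], Hautot [5], and
Khare and Bhaduri [6]. Their noncentral term is $f(\theta)/r^2$, with $f$ one of
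\begin{equation}\label{three}
f_{\rm I}=a+\frac{b+c\cos\theta}{\sin^2\theta},\quad
f_{\rm II}=a+\frac{b}{\sin^2\theta}+k\cot\theta,\quad
f_{\rm III}=a+\frac{b}{\sin^2\theta}+\frac{D}{\cos^2\theta}.
\end{equation}
Recent work still draws its angular terms from this list [7, 8]. G\"on\"ul and
Ko\c{c}ak [9] asked which angular terms are solvable, and recovered
$f_{\rm I}$ and $f_{\rm III}$ from particular superpotentials. Series solutions
are known for a dipole term [10]. Extensions by exceptional polynomials have
also been built [11], but their polar potential contains the quantum number
$m$, so the Hamiltonian changes from one $m$ to the next. Combot [12]
classified the integrable rational potentials in one dimension, where there are
infinitely many families. To our knowledge, it has not been proved that the
list (\ref{three}) is complete.

Here we go beyond these results in two ways. First, we prove that the list is
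complete (Theorem 2), and that in parabolic coordinates only $f_{\rm I}$ with
$a=0$ occurs (Theorem 1). The potentials considered contain arbitrary
continuous functions, subject only to growth conditions. We do not assume shape
invariance, a reduction to hypergeometric type, or any bound on the degrees of
the polynomials. Second, we construct new potentials $V_H+W(\theta)/r^2$,
independent of $m$ and labelled by a measure, for which all the numbers
$E_{Nm}$ are exact eigenvalues (Theorem 3).

Section 2 describes the method. Section 3 treats parabolic coordinates,
spherical coordinates and the new potentials, in that order. Section 4 contains
the conclusions, and Table I collects the polar solutions.

\section{The Riccati Method at Large $m$}

The NU method writes a solution as $\phi(s)y_n(s)$, where $\phi'/\phi$ is
rational and $y_n$ is a polynomial. Its logarithmic derivative is therefore
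rational, and this is the only property we keep. A separated bound state is of
\emph{closed form} if the logarithmic derivative of each factor is a rational
function of its coordinate. For the polar factor this means rational in
$\cos\theta$ and $\sin\theta$. The definition covers every NU solution with a
rational substitution $s$. It also covers the solutions built in the same way
from exceptional or Heun polynomials.

Each separated equation has the form $y''=Qy$, and $w=y'/y$ obeys
\begin{equation}\label{ric}
w'+w^2=Q .
\end{equation}
We use three facts about its rational solutions. The first two follow by
comparing Laurent coefficients, as in Kovacic's algorithm [13]. In them $x$ is a
local complex coordinate.

\begin{itemize}
\item[(A)] If $Q=Q_{-2}x^{-2}+O(x^{-1})$, then $w$ has at most a simple pole,
and its residue $z$ satisfies $z(z-1)=Q_{-2}$. In particular, a pole of $w$ at a
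regular point of $Q$ has residue $1$.

\item[(B)] If $Q$ has a pole of order greater than two, then $w$ has a pole of
some order $p\ge2$, and the order for $Q$ is $2p$. The coefficients of
$x^{-2p},\dots,x^{-p-1}$ in $Q$ leave two possibilities for the polar part of
$w$. The coefficient of $x^{-2}$ plays no role.

\item[(C)] Consider a sequence of sums of a fixed number of terms
$(x-\zeta_j)^{-1}$, or of terms $\frac12\cot\frac12(x-\zeta_j)$. Along a
subsequence each $\zeta_j$ converges or tends to infinity (in the second case,
modulo $2\pi$ and to $\pm i\infty$). The sums then converge locally uniformly,
with their derivatives, away from the limit points. The limit has only simple
poles, and each residue counts the $\zeta_j$ that tend to that pole.
\end{itemize}

The plan is to let $m\to\infty$. The residue theorem relates the number of
complex zeros $\zeta_j$ of the wave function to the eigenvalue, and a
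variational estimate then bounds this number. By (C) we can pass to the limit in
Eq.~(\ref{ric}). We take subsequences without changing the notation. All
constants $C$ and all $O$-terms are uniform in $m$.

\section{Calculations}

We consider
\begin{equation}
-\nabla^2\Psi+V\Psi=E\Psi,\qquad E=-\kappa^2,\quad \kappa>0,
\end{equation}
with $V$ real and independent of $\varphi$. At a singular end point we impose
the Friedrichs condition, which selects the principal solution, that is, the one
with the larger exponent. A separated state is \emph{nodeless} if none of its
factors has an interior zero. Each factor is then the ground state of its own
equation. Since only $m^2$ enters these equations, we take $m\ge0$.

\subsection{Parabolic coordinates}

Let $\xi^2=r-z$ and $\eta^2=r+z$, and consider
\begin{equation}\label{Vpar}
V=-\frac{2Z}{r}+\frac{1}{\xi^2+\eta^2}
\left[\frac{g_1(\xi)}{\xi^2}+\frac{g_2(\eta)}{\eta^2}\right],
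\end{equation}
where $g_1,g_2$ are arbitrary bounded continuous functions on $(0,\infty)$. The
Hartmann potential is the case $g_1=g_2=b$. For
$\Psi=(\xi\eta)^{-1/2}u_1(\xi)u_2(\eta)e^{im\varphi}$, each factor satisfies an
equation
\begin{equation}\label{osc}
-u''+\left[\frac{L^2-\frac14+g(\xi)}{\xi^2}+\kappa^2\xi^2\right]u=\lambda u ,
\end{equation}
with $L=m$, $g=g_j$, $\lambda=\lambda_j$ and $\lambda_1+\lambda_2=4Z$. For $g=0$
the lowest eigenvalue is $2\kappa(L+1)$. Comparison with the constants
$\pm\sup|g|$ shows that in general it is
\begin{equation}\label{oscev}
\lambda=2\kappa\,[L+1+O(1/L)].
\end{equation}

\begin{lemma}
Let $g$ be real, bounded and continuous on $(0,\infty)$. Suppose that, for a
sequence of pairs $(L,\kappa)$ with $L\to\infty$ and $\kappa\to0$, the ground
state of Eq.~(\ref{osc}) has a rational logarithmic derivative. Then $g$ is
constant.
\end{lemma}

\noindent\emph{Proof.} By Eq.~(\ref{ric}), $g$ is rational. Being bounded, it is
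finite at $0$ and at $\infty$. We absorb $g(0)$ into $L^2$, so that $g(0)=0$.
Then $w=u'/u$ has residue $L+\frac12$ at the origin, and at infinity
\[
w=-\kappa\xi+\Big(\frac{\lambda}{2\kappa}-\frac12\Big)\xi^{-1}+O(\xi^{-2}).
\]
By (A) and (B) we may assume that the sum $R$ of the polar parts of $w$ at the
poles of $g$ is fixed. Hence
\[
v:=w+\kappa\xi-\frac{L+\frac12}{\xi}=R(\xi)+\sum_{j=1}^{d}\frac1{\xi-\zeta_j}.
\]
The sum of the residues of $v$ is $d$ plus a fixed number. It also equals
$\lambda/2\kappa-L-1$, which tends to zero by Eq.~(\ref{oscev}). So eventually
$d$ is constant, the sum vanishes, and $\lambda=2\kappa(L+1)$.
Equation~(\ref{ric}) becomes
\begin{equation}\label{ricosc}
v'+v^2+\left(\frac{2L+1}{\xi}-2\kappa\xi\right)v=\frac{g}{\xi^2}.
\end{equation}
By (C), $v$ has a limit $v_\infty$. Dividing Eq.~(\ref{ricosc}) by $L$ gives
$v_\infty=0$. The residues of $v_\infty$ add up to minus the number of $\zeta_j$
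that escape to infinity, so none escapes. Each Laurent coefficient of $v$ at
infinity is therefore bounded along the sequence.

Suppose $g\not\equiv0$, so that $g\sim B\xi^{-n}$ at infinity with $B\neq0$ and
$n\ge0$. Since $v=O(\xi^{-2})$, the leading term on the left of
Eq.~(\ref{ricosc}) is $-2\kappa\xi v$. Thus $v\sim-(B/2\kappa)\xi^{-n-3}$. This
coefficient is unbounded as $\kappa\to0$, a contradiction. $\square$

\medskip
For a nodeless state, Eq.~(\ref{oscev}) gives $4Z=4\kappa[m+O(1)]$. Hence
$\kappa\to0$ as $m\to\infty$, and the lemma applies to $g_1$ and $g_2$. Writing
the two constants as $b+c$ and $b-c$, we obtain the first result.

\begin{theorem}
A potential (\ref{Vpar}) has a nodeless bound state of closed form for
infinitely many $m$ if and only if
\[
V=-\frac{2Z}{r}+\frac{b+c\cos\theta}{r^2\sin^2\theta}.
\]
\end{theorem}

The converse part is the known solution of this potential [4]. With
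\begin{equation}\label{ab}
\alpha=\sqrt{m^2+b+c},\qquad \beta=\sqrt{m^2+b-c},
\end{equation}
the energies and wave functions are, for $n,n'=0,1,\dots$,
\begin{gather}
E=-\frac{Z^2}{\left[n+n'+1+\frac12(\alpha+\beta)\right]^2},\label{Epar}\\
\Psi\propto\xi^\alpha\eta^\beta e^{-\kappa(\xi^2+\eta^2)/2}
L_n^{\alpha}(\kappa\xi^2)L_{n'}^{\beta}(\kappa\eta^2)e^{im\varphi}.\nonumber
\end{gather}
For $c=0$, Eq.~(\ref{Epar}) agrees exactly with Eq.~(\ref{hart}). The
corresponding formula (27) of [2] has $\sqrt{M^2-1/4}$ in place of $M$, because
a term $1$ is missing under the root in Eq.~(21) of that paper.

\subsection{Spherical coordinates}

Now let
\begin{equation}\label{Vsph}
V=-\frac{2Z}{r}+\frac{g(r)+f(\theta)}{r^2},
\end{equation}
with $g$ bounded and continuous on $(0,\infty)$. We allow two situations.
\begin{itemize}
\item \emph{Whole space.} The function $f$ is continuous on $(0,\pi)$ and
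$f\sin^2\theta$ is bounded. We set $D=\rho=0$.
\item \emph{Half space $z>0$.} The function $f$ is continuous on $(0,\pi/2)$,
$f\sin^2\theta\cos^2\theta$ is bounded, and $f\cos^2\theta\to D>-\frac14$ as
$\theta\to\pi/2$. We set $\rho=\frac12+\sqrt{D+1/4}$.
\end{itemize}
The second case covers a hard wall at $z=0$. It also covers the double
ring-shaped potentials, whose singular equatorial plane splits the problem into
two independent halves. In both cases $D=\rho(\rho-1)$.

With $\Psi=r^{-1}U(r)\,(\sin\theta)^{-1/2}y(\theta)\,e^{im\varphi}$, the
separated equations are
\begin{gather}
-y''+q\,y=\Lambda y,\qquad q=\frac{m^2-\frac14}{\sin^2\theta}+f,\label{pol}\\
-U''+\left[\frac{\Lambda-\frac14+g}{r^2}-\frac{2Z}{r}+\kappa^2\right]U=0.
\label{rad}
\end{gather}
Assume that there is a nodeless state of closed form for infinitely many $m$.
Then $w=y'/y$ is rational in $t=e^{i\theta}$, and so is $f$, because
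$w'+w^2=q-\Lambda$. We continue both functions to complex $\theta$ modulo
$2\pi$. They are real on the real axis, and they may have poles of any order
outside the physical interval. We determine $f$ in steps (a)--(e) and $g$ in
step (f).

\paragraph{(a) Bounds on the eigenvalue.} We claim that
\begin{equation}\label{bounds}
m^2-C\le\Lambda\le\left(m+\rho+\tfrac12\right)^2+O(\sqrt m).
\end{equation}
The function $y_0=\sin^{m+1/2}\theta\,\cos^\rho\theta$ is the ground state for
$f_0=D/\cos^2\theta$, with eigenvalue $(m+\rho+\frac12)^2$. We use it as a trial
function. In the whole space $|f|\le C/\sin^2\theta$, which has mean value
$O(1)$. In the half space $|f-f_0|\le C/(\sin^2\theta\cos\theta)$. The mean
value of this bound is a ratio of beta functions,
$C\,{\rm B}(m,\rho)/{\rm B}(m+1,\rho+\frac12)=O(\sqrt m)$. This proves the upper
bound.

The lower bound is immediate in the whole space. In the half space put
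$x=\pi/2-\theta$ and $2\varepsilon=D+\frac14>0$. Then
$f\ge(D-\varepsilon)x^{-2}-C/\cos^2x$, and Hardy's inequality gives
\begin{equation}\label{hardy}
\int_0^{\pi/2}(u'^2+qu^2)\,dx\ge\int_0^{\pi/2}
\left(\frac{\varepsilon}{x^2}+\frac{m^2-C}{\cos^2x}\right)u^2dx
\end{equation}
on the form domain, which for large $m$ is $H_0^1(0,\pi/2)$. The lower bound
follows.

\paragraph{(b) Counting the zeros.} Let $\Sigma$ consist of $0$, $\pi$,
$\pm\pi/2$ and the poles of $f$. By (A) and (B) we may assume that the polar
parts of $w$ at the points of $\Sigma\setminus\{0,\pi\}$ do not depend on $m$.
At $\pi/2$ the residue is $\rho$. Outside $\Sigma$, $w$ has simple poles
$\zeta_1,\dots,\zeta_d$ of residue $1$.

At $\theta=0$ the residue is $\frac12+\alpha$, where
$\alpha^2=m^2+\lim_{\theta\to0}f\sin^2\theta$. If the pole of $f$ at $\pi$ is at
most double, we define $\beta$ there in the same way. The residue at $\pi$ is
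then $\frac12+\chi\beta$, and we may take $\chi=\pm1$ fixed. Otherwise (B)
allows us to fix the polar part at $\pi$, and we put $\chi=0$, $\beta=m$. In the
whole space the boundary condition gives $\chi=1$.

Let $\gamma-i\omega$, with $\gamma$ and $\omega$ real, be the constant term in
the Laurent series of $w$ at $t=0$. Since $w$ is real, the constant term at
$t=\infty$ is $\gamma+i\omega$. The residue theorem for $w\,d\theta=w\,dt/(it)$
shows that the residues of $w$ in one period add up to $2\omega$. Thus
\begin{equation}\label{count}
2\omega=\alpha+\chi\beta+d+C_0
\end{equation}
with a fixed constant $C_0$.

Suppose that $f$ has a pole at $t=0$. Then $w$ has a pole there, of some order
$p\ge1$. The coefficients of $t^{-2p},\dots,t^{-p}$ in Eq.~(\ref{ric}) contain
neither $m$ nor $\Lambda$. They leave two possibilities for the polar part and
constant term of $w$, so these may be taken fixed. Equation~(\ref{count}) now
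forces $\chi=-1$ and $d$ bounded. By partial fractions and (C),
$w=m/\sin\theta+O(1)$ locally uniformly outside a finite set. Then
Eq.~(\ref{ric}) gives $\Lambda=O(m)$, contrary to (\ref{bounds}).

Hence $f$ has a finite value $a-ik$ at $t=0$, with $a,k$ real, and $w$ is finite
there too. Equation~(\ref{ric}) at $t=0$ reads
\begin{equation}\label{Lam}
\Lambda=a+\omega^2-\gamma^2,\qquad 2\gamma\omega=k .
\end{equation}
By Eq.~(\ref{count}), $\omega$ is bounded below. With (\ref{bounds}) this gives
$\omega=m+O(1)$ and $\gamma=O(1/m)$. The integer $d+(\chi-1)m$ is then bounded,
and we may take it constant. Consequently $\omega$ and $\Lambda$ are given,
along the sequence, by convergent Laurent series in $1/m$.

\paragraph{(c) Symmetry in the half space.} In this step only, we are in the
half space. We show that $f$ is even in $x=\pi/2-\theta$. Suppose not. Then its
odd part is $Bx^n+O(x^{n+2})$, with $B\ne0$ and $n\ge-1$ odd. We shall find a
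half-integer power of $m$ in $\Lambda$.

We first build a comparison problem for the even part $f_e$, by a large-$m$
expansion of the familiar kind [14]. Fix a positive integer $J>n/2$, and put
\[
\tilde y=y_0e^{S},\qquad S=\sum_{j=1}^{J}m^{-j}S_j(x),\qquad
\tilde\Lambda=(m+\rho+\tfrac12)^2+\sum_{j=0}^{J-1}m^{-j}\sigma_j .
\]
With primes denoting $d/dx$ in this step, $\tilde y$ solves Eq.~(\ref{pol}) with
eigenvalue $\tilde\Lambda$ and with $f$ replaced by
\[
\tilde f=\frac{D}{\sin^2x}+S''+S'^2+[2\rho\cot x-(2m+1)\tan x]S'
+\sum_{j=0}^{J-1}m^{-j}\sigma_j .
\]
For $j<J$, the coefficient of $m^{-j}$ in $\tilde f-f_e$ is
$\sigma_j-2S_{j+1}'\tan x+K_j$. Here $K_j$ depends only on $f_e$ and
$S_1,\dots,S_j$, and it is even and analytic at $0$ if these $S_i$ are. We
choose successively
\[
\sigma_j=-K_j(0),\qquad S'_{j+1}=\tfrac12(K_j+\sigma_j)\cot x ,
\]
so that $S_{j+1}$ is again even and analytic. We then cut off the $S_j$ smoothly
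outside a fixed neighbourhood of $x=0$. Now $\tilde y$ is the ground state for
$\tilde f$, the function $\tilde f-D/\sin^2x$ is uniformly bounded, and on
$(0,\pi/2)$
\begin{equation}\label{diff}
f-\tilde f=Bx^n+O(x^{n+2}/\cos^2x)+O(m^{-J}).
\end{equation}

Let $\langle\cdot\rangle$ denote the mean value in either of the normalized
states $y,\tilde y$. Inequality (\ref{hardy}) holds for both problems, and both
eigenvalues are $m^2+O(m)$. For $u=x^jy$ with $j=0,1,\dots$, integration by
parts gives $\int[u'^2+(q-\Lambda)u^2]\,dx=j^2\langle x^{2j-2}\rangle$, and
likewise for $\tilde y$. Therefore
\[
\varepsilon\langle x^{2j-2}\rangle+(m^2-C)\langle x^{2j}\tan^2x\rangle
\le Cm\langle x^{2j}\rangle+j^2\langle x^{2j-2}\rangle .
\]
The case $j=0$ gives $\langle x^{-2}\rangle=O(m)$. Induction on $j$ gives
\[
\langle x^{2j+2}\rangle\le\langle x^{2j}\tan^2x\rangle=O(m^{-j-1}).
\]
By H\"older's inequality $\langle x^s\rangle=O(m^{-s/2})$ for each $s\ge-2$, and
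hence $\langle x^{n+2}/\cos^2x\rangle=O(m^{-n/2-1})$. By Jensen's inequality
$\langle x^n\rangle\ge\langle x^{-2}\rangle^{-n/2}$ for $n>0$, and
$\langle x^{-1}\rangle\ge\langle x^2\rangle^{-1/2}$. So
$m^{n/2}\langle x^n\rangle$ stays between two positive constants.

The variational principle gives
\[
\langle f-\tilde f\rangle_{y}\le\Lambda-\tilde\Lambda
\le\langle f-\tilde f\rangle_{\tilde y}.
\]
By Eq.~(\ref{diff}), $m^{n/2}|\Lambda-\tilde\Lambda|$ also stays between two
positive constants for large $m$. This is impossible, because $n$ is odd and
$\Lambda-\tilde\Lambda$ is a Laurent series in $1/m$.

Thus $f(\pi-\theta)=f(\theta)$. This reflection exchanges $t=0$ and $t=\infty$,
so $k=\gamma=0$. The Frobenius solution $y$ is $x^\rho$ times an even function,
so $w$ is odd in $x$. Hence $\chi=1$ and $\beta=\alpha$.

\paragraph{(d) The limit $m\to\infty$.} In both geometries we now have $\chi=1$,
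so $d$ is constant. Define $b$ and $c$ by Eq.~(\ref{ab}), and put
\begin{gather*}
\mu=\tfrac12(\alpha+\beta+1)=m+\tfrac12+O(1/m),\qquad
A=\frac{\alpha-\beta}{2}=\frac{c}{\alpha+\beta},\\
w_0=\mu\cot\theta+\frac{A}{\sin\theta}+\gamma-\rho\tan\theta .
\end{gather*}
In the whole space $\rho=0$, and in the half space $A=\gamma=0$. So always
$A\rho=\gamma\rho=0$, and direct calculation gives
\begin{equation}\label{w0}
w_0'+w_0^2=\frac{m^2-\frac14+b+c\cos\theta}{\sin^2\theta}
+\frac{D}{\cos^2\theta}+2\mu\gamma\cot\theta+\frac{2A\gamma}{\sin\theta}
+\gamma^2-(\mu+\rho)^2 .
\end{equation}
The difference $v=w-w_0$ is regular at $0$, $\pi$ and $\pi/2$. Its values at
$t=0$ and $t=\infty$ are $-i\tau$ and $i\tau$, where $\tau=\omega-\mu-\rho$.
This number is constant by Eq.~(\ref{count}). Hence
\[
v=R(\theta)+\sum_{j=1}^{d}\frac12\cot\frac{\theta-\zeta_j}{2},
\]
where $R$ has fixed polar parts and a fixed value at $t=0$, and so does not
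depend on $m$. The function
\[
F=f-a-\frac{b+c\cos\theta}{\sin^2\theta}-k\cot\theta-\frac{D}{\cos^2\theta}
\]
is also independent of $m$. Equations (\ref{ric}), (\ref{Lam}) and (\ref{w0})
yield
\[
v'+v^2+2w_0v=F+(\mu+\rho)^2-\omega^2+2\gamma\tau\cot\theta
-\frac{2A\gamma}{\sin\theta}.
\]
By (C), $v$ has a limit $v_\infty$. Dividing by $m$, we find
$v_\infty=-\tau\tan\theta$. Its residue at $\pi/2$ is $\tau$, and this counts
the $\zeta_j$ that tend to $\pi/2$. So $\tau\ge0$. On the other hand,
Eq.~(\ref{Lam}) and the upper bound in (\ref{bounds}) give $\tau\le0$. Therefore
$\tau=0$, $v_\infty=0$, and
\begin{equation}\label{star}
v'+v^2+2w_0v=F-\frac{2A\gamma}{\sin\theta}.
\end{equation}
Since $v_\infty=0$, fact (C) shows that every pole of $R$ is simple and has a
negative integer residue. In particular, all poles of $f$ are at most double.

\paragraph{(e) Determination of $f$.} Put $T=\tan\theta$. Locally uniformly
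outside a finite set we have
\[
w_0=\frac{m}{T}+\frac1{2T}-\rho T+O(1/m),\qquad A\gamma=O(m^{-2}).
\]
Equation~(\ref{star}) first gives $v=O(1/m)$. We insert this twice more,
estimating derivatives by Cauchy's formula. The result is
$v=v_1/m+v_2/m^2+O(m^{-3})$, where
\[
v_1=\tfrac12TF,\qquad
2v_2=-Tv_1'-v_1+2\rho T^2v_1=-(Tv_1)'+(1+2\rho)T^2v_1 .
\]
Integrate $v$ over a small circle about a point of $\Sigma$. The integral is
eventually constant and tends to zero, so it vanishes. Hence $v_1$ and $v_2$
have no residue there. As $1+2\rho>0$, we obtain
\begin{equation}\label{res}
\Res\,(F\tan\theta)=\Res\,(F\tan^3\theta)=0
\quad\text{at every point of }\Sigma .
\end{equation}

Let $\theta_0\in\Sigma$ be different from $0,\pi,\pm\pi/2$. Write the polar part
of $F$ there as $F_{-2}(\theta-\theta_0)^{-2}+F_{-1}(\theta-\theta_0)^{-1}$.
Conditions (\ref{res}) read
\[
F_{-1}T+F_{-2}T'=0,\qquad F_{-1}T^3+3F_{-2}T^2T'=0 .
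\]
Both $T$ and $T'=\cos^{-2}\theta$ are finite and nonzero at $\theta_0$, so
$F_{-2}=F_{-1}=0$.

Thus $F$ has at most simple poles at $0$ and $\pi$, at most a double pole at
$-\pi/2$, and no other pole. In the half space, regularity at $\pi/2$ follows
from step (c). Moreover, $F$ vanishes at $t=0$ and $t=\infty$. Such functions
form a space of dimension three, so
\[
F=\frac{c_1}{\sin\theta}+\frac{c_2}{1+\sin\theta}
+\frac{c_3\cos\theta}{\sin\theta\,(1+\sin\theta)} .
\]
At $\pi/2$, conditions (\ref{res}) say that the coefficients of $x^0$ and $x^2$
in $F$ vanish. The last term of $F$ is odd in $x$, so
\[
c_1+\tfrac12c_2=0,\qquad \tfrac12c_1+\tfrac18c_2=0 .
\]
Hence $c_1=c_2=0$.

In the half space $F$ is even in $x$. Therefore $F=0$, and since $c=k=0$ we have
$f=f_{\rm III}$.

In the whole space $f$ now has at most a simple pole at $-\pi/2$. By (A), the
residue of $w$ there is $0$ or $1$. It equals the residue of $R$, which is not
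positive. So $w$ is regular at $-\pi/2$, and therefore so is $f$. Hence $c_3=0$
and $F=0$. The same argument shows that $R$ has no pole at any other point.
Since the residues of $v$ add up to $2\tau=0$, we get $d=0$ and then $v=0$.
Equation~(\ref{star}) now gives $A\gamma=0$, that is, $ck=0$. Thus
$f=f_{\rm I}$ or $f=f_{\rm II}$.

\paragraph{(f) The radial equation.} The substitution $r=\xi^2$,
$U=\xi^{1/2}u$ turns Eq.~(\ref{rad}) into
\[
-u''+\left[\frac{4\Lambda-\frac14+4g(\xi^2)}{\xi^2}+4\kappa^2\xi^2\right]u
=8Zu .
\]
This has the form (\ref{osc}), with $L=2\sqrt\Lambda\to\infty$. Equation
(\ref{oscev}) gives $\kappa\to0$, so $g$ is constant by Lemma 1. We absorb this
constant into $a$.

\begin{theorem}
A potential (\ref{Vsph}) has a nodeless bound state of closed form for
infinitely many $m$ if and only if $V=-2Z/r+f(\theta)/r^2$, where
$f=f_{\rm I}$ or $f=f_{\rm II}$ in the whole space, and $f=f_{\rm III}$ in the
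half space.
\end{theorem}

For the converse, Eq.~(\ref{w0}) with $\gamma=k/2\mu$ shows that $\exp\int w_0$
is the nodeless polar solution in each of the three cases. The higher polar
eigenvalues $\Lambda_n$ and eigenfunctions $y_n$ are known [6] and are listed in
Table I. With $\ell=\sqrt{\Lambda_n}-\frac12$, the energies and wave functions
are
\begin{equation}\label{Esph}
E=-\frac{Z^2}{(n_r+\ell+1)^2},\qquad
\Psi\propto r^{\ell}e^{-\kappa r}L_{n_r}^{2\ell+1}(2\kappa r)\,
\frac{y_n(\theta)}{\sqrt{\sin\theta}}\,e^{im\varphi}.
\end{equation}

\subsection{Deformations that keep the Hartmann levels}

By Theorem 2, further exact solutions valid for every $m$ must leave the
rational class. We now construct such solutions. Let $b\ge0$ and
\[
f=\frac{b}{\sin^2\theta}+W(\theta),\qquad 0<\theta<\pi .
\]
We ask that the lowest polar eigenvalue keep its Hartmann value
$\Lambda=(M+\frac12)^2$ for every $M=\sqrt{m^2+b}$. With
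$y=\sin^{M+1/2}\theta\;G_M$, Eq.~(\ref{pol}) becomes
\begin{equation}\label{G}
G_M''+(2M+1)\cot\theta\;G_M'=WG_M .
\end{equation}
This equation is linear in $M$. Bargmann's ansatz, which is rational in the wave
number [15], therefore suggests trying
\begin{equation}\label{GM}
G_M(\theta)=1+\int\frac{h_s(\theta)}{M+s}\,d\nu(s).
\end{equation}
Here $\nu$ is a real signed measure with compact support in $[\frac32,\infty)$.
We require
\begin{gather}
h_s''+(1-2s)\cot\theta\;h_s'=Wh_s,\qquad h_s(\pi/2)=0,\quad h_s'(\pi/2)=1,
\label{hs}\\
W=2\cot\theta\int h_s'\,d\nu(s).\label{W}
\end{gather}
These equations do not contain $M$. By Eq.~(\ref{hs}),
\[
h_s''+(2M+1)\cot\theta\;h_s'=Wh_s+2(M+s)\cot\theta\;h_s' .
\]
Divide by $M+s$ and integrate against $\nu$. By Eq.~(\ref{W}) the right side
becomes $W(G_M-1)+W$. Hence Eq.~(\ref{G}) holds for all $M\ge0$ at once.

It remains to solve Eqs.~(\ref{hs}) and (\ref{W}). We write $\|\cdot\|$ for the
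supremum norm on $(0,\pi)$ and $\|\nu\|$ for the total variation, and we assume
$\|\nu\|<\frac18$. Equation~(\ref{hs}) is equivalent to $h_s(\pi/2)=0$ together
with
\[
h_s'=\sin^{2s-1}\theta+I_s(Wh_s),\qquad
(I_su)(\theta)=\int_{\pi/2}^{\theta}
\left(\frac{\sin\theta}{\sin\vartheta}\right)^{2s-1}u(\vartheta)\,d\vartheta .
\]
On the path of integration $\sin\theta\le\sin\vartheta$, and $2s-1\ge2$.
Replacing the exponent by $2$ therefore gives
\[
|(I_su)(\theta)|\le\|u\|\sin\theta\,|\cos\theta|,\qquad
\Big\|\int_{\pi/2}^{\theta}I_su\Big\|\le\tfrac12\|u\| .
\]
Let $W$ be continuous with $\|W\|\le1$. The integral equation for $h_s$ is a
contraction with constant $\frac12$, and its free term is smaller than $1$.
Hence $\|h_s\|\le2$ and $\|h_s'\cot\theta\|\le3$. The right side $\Phi(W)$ of
Eq.~(\ref{W}) thus satisfies $\|\Phi(W)\|\le6\|\nu\|<1$. For two such functions
$W,\tilde W$ the same estimates give, in turn,
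\begin{gather*}
\|h_s-\tilde h_s\|\le2\|W-\tilde W\|,\qquad
\|Wh_s-\tilde W\tilde h_s\|\le4\|W-\tilde W\|,\\
\|\Phi(W)-\Phi(\tilde W)\|\le8\|\nu\|\,\|W-\tilde W\| .
\end{gather*}
So $\Phi$ has a unique fixed point $W_\nu$ in the unit ball, and iteration from
$W=0$ converges to it geometrically. The first iterate is
$2\cos\theta\int\sin^{2s-2}\theta\,d\nu(s)$.

For every $M\ge0$ we have $|G_M-1|\le\frac43\|\nu\|<\frac16$. The solution $y$
is therefore positive, and $\int y^{-2}d\theta$ diverges at both ends. So $y$ is
principal at both ends, and it is the polar ground state. The radial equation is
the Coulomb equation with $\ell=M$.

Finally, $W_\nu$ determines $G_M$ for every real $M\ge0$, as the principal
solution with $G_M(\pi/2)=1$. It therefore determines the Stieltjes transform
$G_M'(\pi/2)=\int(M+s)^{-1}d\nu(s)$, and hence $\nu$. We have proved the
following.

\begin{theorem}
Let $b\ge0$, and let $\nu$ be a real measure with compact support in
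$[\frac32,\infty)$ and $\|\nu\|<\frac18$. Then Eqs.~(\ref{hs}) and (\ref{W})
have a unique continuous solution $W_\nu$ with $|W_\nu|\le1$. The map
$\nu\mapsto W_\nu$ is injective, and $W_0=0$. For all integers $m$ and $N\ge0$,
the potential
\[
V=-\frac{2Z}{r}+\frac{b}{r^2\sin^2\theta}+\frac{W_\nu(\theta)}{r^2}
\]
has the exact eigenvalue $E_{Nm}=-Z^2/(N+M+1)^2$, with eigenfunction
\[
\Psi_{Nm}=r^Me^{-\kappa r}L_N^{2M+1}(2\kappa r)\,\sin^M\theta
\left[1+\int\frac{h_s(\theta)}{M+s}\,d\nu(s)\right]e^{im\varphi}.
\]
Here $M=\sqrt{m^2+b}$ and $\kappa=Z/(N+M+1)$. For each $m$, $\Psi_{0m}$ is the
lowest state.
\end{theorem}

For $\nu\ne0$ these potentials lie outside the list (\ref{three}). Indeed, a
bounded function on that list is constant, whereas $W_\nu(\pi/2)=0$ and
$W_\nu\not\equiv0$.

For a point mass of weight $p$ at $s$, the size restriction can be relaxed. The
function $h=s+p\,h_s$ obeys a single equation, and
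\begin{equation}\label{one}
h''=(2h-1)\,h'\cot\theta,\qquad W=2h'\cot\theta,\qquad G_M\propto M+h ,
\end{equation}
with $h(\pi/2)=s$ and $h'(\pi/2)=p$. Let $p$ be any real number and
$s\ge1+|p|$. As long as $h\ge1$, we have
\[
|h'|=|p|\exp\int_{\pi/2}^\theta(2h-1)\cot\vartheta\,d\vartheta\le|p|\sin\theta ,
\]
and so $|h-s|\le|p\cos\theta|$. Hence the solution exists on all of $(0,\pi)$,
with $1\le h\le s+|p|$ and $|W|\le2|p|$. The energies and eigenfunctions of
Theorem 3 therefore hold throughout this two-parameter family.

\section{Conclusion and Remarks}

The solution of the Hartmann problem in parabolic and spherical coordinates has
been extended to a necessary and sufficient condition in each system. If the
nodeless state is of closed form for infinitely many $m$, the potential belongs
to one of the families (\ref{three}), and the NU method then gives the excited
states as well. Among these families, only the potential of Makarov et al.\ is
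solvable in both systems.

In particular, no fixed potential of the classes considered gains closed-form
solutions for all $m$ through exceptional or Heun polynomials. Nor can the
$\cos\theta/\sin^2\theta$, $\cot\theta$ and $1/\cos^2\theta$ terms be combined,
or a dipole term added. Steps (a)--(e) use only the polar equation, so the
classification of $f$ holds with any radial potential. It shows that the
dependence on $m$ of the real polar extensions in [11] cannot be removed.

Exact energies are much less restrictive than closed-form wave functions.
Theorem 3 gives an infinite-dimensional family of potentials that carry every
Hartmann level and have the Hartmann ground-state energy for every $m$.

Two limitations should be noted. Theorems 1 and 2 concern closed form as defined
in Section 2, and they do not cover potentials that are singular on other cones
or more singular than an inverse square. Theorem 3 gives all states without
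polar nodes. It does not give the states with polar nodes, and we do not claim
that the Hartmann multiplicities are preserved.

\newpage
\noindent{\bf Table I:} {\small Solutions of the polar equation (\ref{pol}). The
first three rows are from [6], and by Theorem 2 they are the only families of
closed form. They hold for $n=0,1,\dots$ whenever the square roots are real.
The last row is new. Here $M=\sqrt{m^2+b}$, $\omega_n=n+M+\frac12$ and
$\gamma_n=k/2\omega_n$, while $\alpha$ and $\beta$ are given by Eq.~(\ref{ab}).
For $\Lambda_n\ge0$ the energies follow from Eq.~(\ref{Esph}).}

\begin{center}
\small
\renewcommand{\arraystretch}{2}
\begin{tabular}{lll}\hline\hline
$f$ & $\Lambda_n$ & $y_n$\\ \hline
$f_{\rm I}$ & $a+\left[n+\frac12(\alpha+\beta+1)\right]^2$ &
$\sin^{\alpha+1/2}\frac\theta2\,\cos^{\beta+1/2}\frac\theta2\,
P_n^{(\alpha,\beta)}(\cos\theta)$\\
$f_{\rm II}$ & $a+\omega_n^2-\gamma_n^2$ &
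$e^{\gamma_n\theta}\sin^{\omega_n}\theta\,
P_n^{(-\omega_n-i\gamma_n,\,-\omega_n+i\gamma_n)}(i\cot\theta)$\\
$f_{\rm III}$ & $a+\left(2n+M+\rho+\frac12\right)^2$ &
$\sin^{M+1/2}\theta\,\cos^{\rho}\theta\,P_n^{(M,\,\rho-1/2)}(\cos2\theta)$\\
\hline
$b/\sin^2\theta+W_\nu$ & $\left(M+\frac12\right)^2$ \ $(n=0)$ &
$\sin^{M+1/2}\theta\;G_M(\theta)$, with $G_M$ from Eq.~(\ref{GM})\\
\hline\hline
\end{tabular}
\end{center}

\end{document}
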